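\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Exact trapping asymptotics on a two dimensional lattice of crossing segments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A planar network of quantum dots or nanowires is modeled by straight segments of random length on the square lattice, every empty site being a trap. The leading asymptotics of the logarithm of the survival probability $P(t)$ is derived rigorously, constant included. Exponentially distributed lengths give the stretching exponent $1/2$ at every aspect ratio, with an amplitude that becomes explicit for long segments. Broader distributions leave the Donsker--Varadhan class: a length distribution $e^{-bn^\gamma}$, $0<\gamma<1$, gives the exponent $(1+\gamma)/(3+\gamma)$, and a power law $n^{-2-\mu}$ gives $-\ln P(t)\sim(3\pi^2\mu^2/16)^{1/3}\,t^{1/3}(\ln t)^{2/3}$. In these networks the traveled distance also follows a stretched exponential, whose constant is found exactly, and its field-weighted probability per walker decays to zero instead of saturating.
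\end{abstract}

\maketitle

Self-assembled sheets of semiconductor nanocrystals contain straight rows of connected dots, interrupted by vacancies \cite{evers}, and are predicted to have band structures of their own \cite{kalesaki}. Cleri \cite{cleri} proposed to describe hopping in such materials, and in nanowire films, by a random walk on a lattice filled with crossing segments. The walk ends at the first empty site. A heuristic average over trap-free discs gave a survival probability $\exp(-Bt^\alpha)$, with $\alpha=1/2$ or $1$ according to the trap statistics. Simulations gave $\alpha=0.8$, $0.7$, $0.65$ for mean segment lengths (aspect ratios) $6$, $12$, $18$. They also showed an exponential distribution of the traveled distance, and a field-weighted probability per walker that saturates at large distance.

For independent traps, the argument of Lifshitz \cite{lifshitz} and of Balagurov and Vaks \cite{bv} gives $\alpha=1/2$ in the plane. Donsker and Varadhan \cite{dv} proved this law with its constant, and the surviving path is now understood in detail \cite{bolthausen,dfsx}. Sznitman extended the law to Gibbsian traps \cite{gibbs}. Fukushima found a faster decay for traps on a perturbed lattice \cite{fukushima}. Long-range correlations have been studied for renewal traps on a line \cite{poisat} and, nonrigorously, for fractal sets of traps \cite{plyukhin}. None of these works treats the vacancies of a segment network.

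In this Letter, I derive the trapping asymptotics of such a network, with matching upper and lower bounds. The first step extends the Donsker--Varadhan law to every length distribution, Eq.~(\ref{light}). Its amplitude vanishes precisely when the lengths have no exponential moment. I then obtain the laws that replace it, Eqs.~(\ref{weibull})--(\ref{power}), whose exponents fill the interval $[1/3,1/2)$. For exponential lengths, Eq.~(\ref{amp}) gives the dependence on the aspect ratio. Finally, Eqs.~(\ref{dist}) and (\ref{ratio}) describe the traveled distance and its field-weighted version.

The filling rule of Ref.~\cite{cleri} is not fully specified there, and I use its Poisson version. Each horizontal or vertical run $s$ of $|s|=n$ sites of $\mathbb Z^2$ receives an independent Poisson number of segments, with mean $\nu p_n$. Here $\nu>0$, and $p_n$ is a probability distribution with finite mean $\bar a$. Put $\rho=\nu\bar a$. The union of the segments is the occupied set $O$, and the other sites are traps, of concentration $c=e^{-2\rho}$. Percolation of $O$ will not be needed. A simple random walk $X$ starts at the origin and stops at the first time $Q$ at which it stands on a trap. The survival probability, averaged over the disorder, is $P(t)=\PP(Q>t)$.

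The lengths enter through the function
\begin{equation}
\psi(x)=-\ln\sum_{n\ge x}q_n,\qquad q_n=np_n/\bar a .
\end{equation}
I call them \emph{broad} if $\psi$ is finite and regularly varying with an index $0\le\gamma<1$, that is, $\psi(ux)/\psi(x)\to u^\gamma$ for all $u>0$. For example, $p_n\propto e^{-bn^\gamma}$ gives $\psi(n)\sim bn^\gamma$, while $p_n\propto n^{-2-\mu}$ gives $\psi(n)\sim\mu\ln n$ and $\gamma=0$. Throughout, $\sim$ means that the ratio tends to one.

The cost of occupying a finite set $A$ is $F(A)=-\ln\PP(A\subset O)$. It is monotone, and subadditive by the Harris inequality \cite{harris}. Let $F_n$ be the cost of a run of $n\ge1$ sites. For any $\delta>0$, the mean number of parallel segments containing the whole run is
\begin{equation}\label{row}
\nu\sum_{l\ge n}(l-n+1)p_l\ \ge\ \frac{\rho\delta}{1+\delta}\,e^{-\psi((1+\delta)n)} .
\end{equation}
Hence $F_n\le\psi((1+\delta)n)+C_\delta$. For broad lengths this gives $F_n\le(1+o(1))\psi(n)$.

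While confined to $A$, the walker evolves by the symmetric nonnegative matrix $1-H_A/4$, where $-H_A$ is the lattice Laplacian with zero values outside $A$. The lowest eigenvalue $\lambda(A)$ of $H_A$ is the minimum of $\cE(f)/\sum f^2$ over functions supported in $A$, with $\cE(f)=\sum_{\rm bonds}[f(x)-f(y)]^2$. For every nonempty finite $A$,
\begin{align}
P(t)&\ge e^{-F(A)}\,[1-\lambda(A)/4]^t,\label{low}\\
P(t)&\le(2t+1)\,\EE\,e^{-t\lambda(O\cap[-t,t]^2)/4}.\label{up}
\end{align}
The first bound follows by translating the maximum of the ground state to the origin, and the second from the Cauchy--Schwarz inequality.

Eigenvalues can be localized by the standard IMS method \cite{simon}. Let $\varphi_z$ be the translates of the normalized ground state of a $k\times k$ box. Expanding the squares gives $\sum_z\cE(\varphi_zf)\le\cE(f)+\cE(\varphi_0)\sum f^2$. Therefore
\begin{equation}\label{ims}
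\lambda(O\cap A)\ge\min_B\lambda(O\cap B)-2\pi^2/k^2 ,
\end{equation}
where $B$ runs over the $k\times k$ boxes that meet $A$.

To pass to the continuum at a scale $R\to\infty$, put $\hat A=R^{-1}(A+[0,1)^2)$ and $\hat f(y)=f(\lfloor Ry\rfloor)$. Norms are in $L^2$ unless indicated. For a bounded Borel set $U\subset\mathbb R^2$, let $\Lambda(U)$ be the infimum of $\|\nabla g\|^2$ over $g\in H^1(\mathbb R^2)$ with $\|g\|=1$ and $g=0$ almost everywhere outside $U$. I use the following form of Rellich's theorem. If the functions $f$ are supported in $[0,\lceil KR\rceil)^2$, with $K$ fixed, $\sum f^2=R^2$ and $\cE(f)$ bounded, then a subsequence of the $\hat f$ converges in $L^2$ to some $g\in H^1$, and $\|\nabla g\|^2\le\liminf\cE(f)$.

All the upper bounds on $P(t)$ come from one reduction. \emph{Let $R=R(t)\to\infty$ and $S=t/R^2\gg\ln t$. Suppose that for every bounded Borel set $U$ there is a finite $I(U)\ge0$ with}
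\begin{equation}\label{hyp}
\lim_{\epsilon\to0}\limsup_{t\to\infty}S^{-1}\ln\PP\big(|U\setminus\hat O|\le\epsilon\big)\le-I(U).
\end{equation}
\emph{Then}
\begin{equation}\label{red}
\liminf_{t\to\infty}\frac{-\ln P(t)}{S}\ge\chi\equiv\inf_U\Big[I(U)+\frac{\Lambda(U)}4\Big].
\end{equation}

To prove it, take $B=[0,\lceil KR\rceil)^2$. Equations (\ref{up}) and (\ref{ims}) and translation invariance give
\[
P(t)\le Ct^3e^{\pi^2S/(2K^2)}\,\EE\,e^{-t\lambda(O\cap B)/4}.
\]
Fix $E,\delta>0$. The functions $g$ supported in $[0,K]^2$, with $\|g\|=1$ and $\|\nabla g\|^2\le E$, form a compact subset of $L^2$. For each of them, $U_g=\{g\ne0\}$ has $I(U_g)\ge\chi-E/4$. By (\ref{hyp}) there is an $\epsilon_g>0$ such that the event $|U_g\setminus\hat O|\le\epsilon_g$ has probability at most $e^{-S(\chi-E/4-\delta)}$ for large $t$. This event occurs whenever a function supported in $\hat O$ lies in a small enough open $L^2$ ball around $g$.

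Finitely many of these balls cover the compact set. If $\lambda(O\cap B)\le E/R^2$ and $R$ is large, Rellich's theorem puts the rescaled ground state in one of them. Thus
\[
\PP\big(\lambda(O\cap B)\le E/R^2\big)\le e^{-S(\chi-E/4-o(1))}.
\]
Splitting the range $0\le E\le4\chi$ into short intervals gives $\EE\,e^{-t\lambda(O\cap B)/4}\le e^{-S(\chi-o(1))}$. Letting $K\to\infty$ proves (\ref{red}).

Consider first $R=t^{1/4}$, so that $S=R^2$, with arbitrary lengths. By subadditivity the cost per site
\begin{equation}
\sigma=\lim_{n\to\infty}n^{-2}F([1,n]^2)
\end{equation}
exists and is finite. Write $U_R=\mathbb Z^2\cap RU$. If the boundary of $U$ has zero area, tiling by large boxes shows that $F(U_R)\le(\sigma|U|+o(1))R^2$. The same holds for the complement of $U$ in a surrounding square. The two costs add up to at least the cost of that square, so in fact $F(U_R)=(\sigma|U|+o(1))R^2$.

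A general $U$ differs by an area at most $\epsilon$ from a finite union of squares $U'$. If $|U\setminus\hat O|\le\epsilon$, the traps in $U'_R$ form a set $Z$ of at most $3\epsilon R^2$ sites. There are at most $e^{O(\epsilon\ln(1/\epsilon))R^2}$ such sets, and $F(U'_R\setminus Z)\ge F(U'_R)-F_1|Z|$. So (\ref{hyp}) holds with $I(U)=\sigma|U|$. The Faber--Krahn inequality reads $\Lambda(U)\ge\pi j_0^2/|U|$, with $j_0$ the first zero of the Bessel function $J_0$. It gives $\chi=j_0\sqrt{\pi\sigma}$, and discs in (\ref{low}) give the matching bound. Therefore, \emph{for every length distribution},
\begin{equation}\label{light}
\lim_{t\to\infty}t^{-1/2}\ln P(t)=-j_0\sqrt{\pi\sigma}.
\end{equation}
Only translation invariance and the Harris inequality were used, with no assumption on the decay of correlations. Segments of unit length have $\sigma=-\ln(1-c)$, which is the case of Ref.~\cite{dv}.

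To see when $\sigma$ vanishes, and what happens then, choose a cutoff $m\le\infty$. Call a segment \emph{short} if $|s|<m$ and \emph{long} otherwise, and let $V$ be the union of the long segments. For $0<\beta<1$, comparison with the integral of $x^{-\beta}$ over $[0,e^{-\psi(m)}]$ gives
\begin{equation}\label{mom}
\sum_{n\ge m}q_ne^{\beta\psi(n)}\le\frac{e^{-(1-\beta)\psi(m)}}{1-\beta}.
\end{equation}
Let $Y$ be the sum of $\psi(|s|)$ over the long segments that meet at least one of $M$ given $k\times k$ boxes. A segment of length $n$ has at most $2Mk(n+k)$ such positions. The Poisson exponential formula then gives
\begin{equation}\label{long}
\ln\EE\,e^{\beta Y}\le2M\rho k\Big(1+\frac km\Big)\frac{e^{-(1-\beta)\psi(m)}}{1-\beta}.
\end{equation}
This is $o(k)$ if $m\to\infty$ with $k/m$ bounded.

Short segments are unlikely to fill a large set. \emph{Let $W$ be finite, and let $0<\theta\le1$ satisfy $\theta|s\cap W|\le1+\psi(|s|)/2$ for every run $s$ with $|s|<m$. Then the number $N_W$ of sites of $W$ missed by all short segments obeys}
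\begin{equation}\label{short}
\PP\big(N_W<c|W|/2\big)\le2e^{-c_0\theta|W|},
\end{equation}
\emph{where $c_0>0$ does not depend on $W$, $m$ or $\theta$.}

Indeed, fix an integer $m_0$ with $4e\rho\,e^{-\psi(m_0)/2}\le c/8$. The segments shorter than $m_0$ miss each site with probability at least $c$. They do so independently within each class of $x_1+x_2$ modulo $m_0$. By Hoeffding's inequality, combined over the classes by H\"older's inequality \cite{janson}, they miss at least $3c|W|/4$ sites, except with probability $e^{-c^2|W|/(8m_0)}$. Let $Y'$ be the sum of $|s\cap W|$ over the segments with $m_0\le|s|<m$. From $e^x-1\le xe^x$ and (\ref{mom}),
\[
\ln\EE\,e^{\theta Y'}\le2\rho\,\theta|W|\sum_{n\ge m_0}q_ne^{1+\psi(n)/2}\le\frac{c\,\theta|W|}8 .
\]
Thus $\PP(Y'>c|W|/4)\le e^{-c\theta|W|/8}$, which proves (\ref{short}).

One may always take for $\theta$ the number
\begin{equation}
\vartheta(m)=\inf_{1\le n\le m}\frac{1+\psi(n)/2}{n},
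\end{equation}
provided it is positive. If the lengths have an exponential moment, then $\vartheta(\infty)>0$, and (\ref{short}) implies $\sigma>0$. If they have none, then $\liminf\psi(n)/n=0$, and $\sigma\le F_n/n$ forces $\sigma=0$. \emph{So $-\ln P(t)$ is of order $\sqrt t$ if and only if the lengths have an exponential moment.}

Suppose now that the lengths are broad, with either $\gamma=0$ or $\psi(n)\sim bn^\gamma$. For all broad lengths, $\vartheta(m)\sim\psi(m)/(2m)$ \cite{bgt}. The area is now replaced by a covering cost,
\begin{equation}\label{content}
\cC_\gamma^\epsilon(U)=\inf\sum_iw_ih_i^\gamma,\qquad
\cC_\gamma=\lim_{\epsilon\to0}\cC_\gamma^\epsilon .
\end{equation}
The infimum runs over finite families of horizontal or vertical rectangles, of widths $w_i$ and lengths $h_i$, that cover $U$ up to an area $\epsilon$. Define the pure number
\begin{equation}\label{chi}
\chi_\gamma=\inf_U\big[\cC_\gamma(U)+\Lambda(U)/4\big].
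\end{equation}

Choose $R$ with $R^3\psi(R)\sim t$, so that $S\sim R\psi(R)$, and put $m=\eta R$ with $\eta$ small. Given $U$, take lattice sets $A$ with $|\hat A\,\triangle\,U|\to0$. Condition on the long segments and set $W=A\setminus V$. There are two ways to have $|U\setminus\hat O|\le\epsilon$.

If $|U\setminus\hat V|>4\epsilon/c$, then for large $R$ the set $W$ has at least $3\epsilon R^2/c$ sites and fewer than $c|W|/2$ traps. Since $\vartheta(m)R^2\sim\eta^{\gamma-1}S/2$, Eq.~(\ref{short}) bounds the probability of this by $e^{-CS}$, where $C$ can be made as large as desired by reducing $\eta$.

Otherwise the rescaled long segments cover $U$ up to an area $4\epsilon/c$. They are rectangles with $w=1/R$ and $h=|s|/R$, and $wh^\gamma\le(1+o(1))\psi(|s|)/S$ uniformly in $|s|\ge m$. For a box of side $O(R)$ around $RU$, this forces $Y\ge(1-o(1))S\,\cC_\gamma^{4\epsilon/c}(U)$. Markov's inequality and (\ref{long}), with $\beta\to1$, now give (\ref{hyp}) with $I=\cC_\gamma$. Hence $-\ln P(t)\ge(\chi_\gamma-o(1))S$.

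The converse needs care, because (\ref{content}) ignores holes of small area and the walker does not. For $\gamma>0$, a random shift of the lattice removes the difficulty. Let $g\in H^1$ have compact support and $\|g\|=1$, and put $U=\{g\ne0\}$. For $\xi$ uniform in $[0,1)^2$, let $f_\xi(x)=g((x+\xi)/R)$, with support $A_\xi$. Difference quotients are bounded in norm by derivatives, so $\EE_\xi\cE(f_\xi)\le\|\nabla g\|^2$. Also $R^{-2}\sum f_\xi^2\to1$ in probability, as is seen by approximating $g^2$ in $L^1$ by continuous functions.

Take families of rectangles, indexed by $j$ and cut down to a fixed square, whose costs tend to $\cC_\gamma(U)$ and which leave uncovered areas $\epsilon_j\to0$. Along a subsequence, the measures $\omega_j=\sum_iw_ih_i^\gamma\delta_{h_i}$ converge weakly to a measure $\omega$ of mass $\cC_\gamma(U)$. Write the linear interpolation of $F_n$, with $F_0=0$, as $bu^\gamma\phi(u)$. The function $\phi$ is continuous and bounded, with $\phi(0)=0$, and $\limsup_{u\to\infty}\phi(u)\le1$ by (\ref{row}).

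A rectangle contains on average $Rw$ runs of the shifted lattice. Independently of their number, the runs have $\lfloor Rh\rfloor$ or $\lceil Rh\rceil$ sites, with mean $Rh$. Subadditivity therefore yields
\[
\EE_\xi F(A_\xi)\le F_1R^2\epsilon_j+bR^{1+\gamma}\!\int\phi(Rh)\,\omega_j(dh).
\]
Let $j\to\infty$ first, which eliminates the holes, and then $R\to\infty$. Fatou's lemma gives $\EE_\xi F(A_\xi)\le(\cC_\gamma(U)+o(1))S$. Consequently some shift has $\sum f_\xi^2\sim R^2$ and
\[
\frac{F(A_\xi)}S+\frac{\cE(f_\xi)}4\le\cC_\gamma(U)+\frac{\|\nabla g\|^2}4+o(1).
\]
Insert this $A_\xi$ in (\ref{low}) and optimize over $g$. The result is that, \emph{if $\psi(n)\sim bn^\gamma$ with $0<\gamma<1$,}
\begin{equation}\label{weibull}
-\ln P(t)\sim\chi_\gamma\,b^{2/(3+\gamma)}\,t^{(1+\gamma)/(3+\gamma)} .
\end{equation}

Here $\chi_\gamma$ is clearly finite, and it is also positive. A square of side $l$ meets a rectangle in an area at most $w\min(h,l)\le wh^\gamma l^{1-\gamma}$. If $l^{1+\gamma}\ge2\cC_\gamma(U)$, the set $U$ therefore fills at most half of every such square. The Poincar\'e inequality on these squares gives $\Lambda(U)\ge\pi^2/(2l^2)$. So the two terms in (\ref{chi}) cannot both be small.

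For $\gamma=0$ the variational problem can be solved. The key is a spectral analogue, for two perpendicular directions, of the plank theorem \cite{bang}:
\begin{equation}\label{plank}
\Lambda(U)\ge\pi^2/\cC_0(U)^2 .
\end{equation}
A line of slope $\pm1$ meets a rectangle of width $w$ in a length at most $\sqrt2\,w$, whichever its orientation. By Fubini's theorem and the limit $\epsilon\to0$, almost every such line meets $U$ in a length at most $\sqrt2\,\cC_0(U)$. Let $g\in H^1$ vanish outside $U$. Wirtinger's inequality along these lines gives $\|\partial_\pm g\|^2\ge\pi^2\|g\|^2/(2\cC_0^2)$ for the two diagonal derivatives. Adding them proves (\ref{plank}).

Thus $\chi_0\ge\min_w[w+\pi^2/(4w^2)]=\frac32(\pi^2/2)^{1/3}$. Conversely, a $wR\times hR$ rectangle has $F\le(w+o(1))S$ and $R^2\lambda\to\pi^2(w^{-2}+h^{-2})$. Using it in (\ref{low}) and letting $h\to\infty$ attains this value. Therefore, \emph{for broad lengths with $\gamma=0$,}
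\begin{equation}\label{slow}
-\ln P(t)\sim\frac32\Big(\frac{\pi^2}2\Big)^{1/3}\frac t{R^2},\qquad R^3\psi(R)\sim t .
\end{equation}
\emph{In particular, if $p_n=n^{-2-\mu+o(1)}$ with $\mu>0$,}
\begin{equation}\label{power}
-\ln P(t)\sim\Big(\frac{3\pi^2\mu^2}{16}\Big)^{1/3}t^{1/3}(\ln t)^{2/3}.
\end{equation}
The same time dependence was found by Sire in a different, one-dimensional trapping model \cite{sire}.

No length distribution of finite mean produces an exponent below $1/3$. To see this, repeat the two cases above with $R=S=t^{1/3}$, using only $\vartheta(m)\ge1/m$ and $\psi(m)\to\infty$. They give (\ref{hyp}) with $I=C\,\cC_0$ for every constant $C$. By (\ref{plank}), $t^{-1/3}\ln P(t)\to-\infty$ in all cases.

I now return to exponential lengths, $p_n\propto e^{-\tau n}$, and compute $\sigma$ as $\bar a\sim1/\tau\to\infty$ at fixed $\rho$. Along a row, the number of horizontal segments covering a site is a stationary Markov chain. It is the $M/M/\infty$ queue observed at intervals $\tau$ \cite{karlin}. Its transition operator $\mathsf T$ is self-adjoint for the Poisson weight of mean $\rho$, with simple eigenvalues $e^{-\tau j}$, $j\ge0$. Let $v$ be the normalized indicator of the empty state. Since $\langle v,\mathsf T^nv\rangle=\exp[-\rho(1-e^{-\tau n})]$, the spectral weights of $v$ are $e^{-\rho}\rho^j/j!$.

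Divide the lattice into $k\times k$ cells. Call a row of a cell \emph{blank} if its $k$ sites, and the next site to the right, are missed by all horizontal segments. Define blank columns in the same way. The operator that carries the chain across a nonblank row is $\mathsf T^k-e^{-\nu k}|v\rangle\langle v|$. It is self-adjoint with a nonnegative kernel, so its norm is its top eigenvalue. Write this eigenvalue as $e^{-uy}$, with $u=k\tau$. For a perturbation of rank one, $y$ is the unique root in $(0,1)$ of
\begin{equation}\label{secular}
\sum_{j\ge0}\frac{\rho^j}{j!}\,\frac{u}{e^{-uj}-e^{-uy}}=u\,e^{\rho+\nu k}.
\end{equation}

A blank row and a blank column cross at a trap. Each fully occupied cell thus has either no blank row or no blank column. For a square of $n^2$ cells there are $2^{n^2}$ ways to choose between these alternatives. All rows and columns are independent, so each choice has probability at most $e^{-uykn^2}$. This gives $\sigma\ge\tau y-k^{-2}\ln2$.

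In the other direction, one may cover the square with horizontal segments alone. The relevant operator is the compression of $\mathsf T$ to $v^\perp$. Its top eigenvalue is $e^{-\tau y'}$, where $y'$ solves (\ref{secular}) with $u=\tau$ and zero on the right. This gives $\sigma\le\tau y'$.

Take $k=\lceil\bar a^{2/3}\rceil$, so that $u$, $\nu k$ and $\bar a/k^2$ tend to zero. The left side of (\ref{secular}) is monotone in $y$ and converges to $\sum_j\rho^j/[j!\,(y-j)]$. Both $y$ and $y'$ therefore tend to the zero of this function, and
\begin{equation}\label{amp}
\lim_{\bar a\to\infty}\bar a\,\sigma=\zeta,\qquad
\sum_{j\ge0}\frac{\rho^j}{j!\,(\zeta-j)}=0,\quad0<\zeta<1 .
\end{equation}
The root $\zeta$ is the known decay rate of the busy period of the queue \cite{guillemin}. The amplitude in (\ref{light}) is thus asymptotic to $j_0\sqrt{\pi\zeta/\bar a}$.

The last quantity is the traveled distance, with distribution $\Pi(L)=\PP(L\le|X_Q|<L+1)$. On this event the first $\lceil L\rceil$ distinct sites visited are occupied. If the lengths have an exponential moment, (\ref{short}) gives $\Pi(L)\le2e^{-c_0\vartheta(\infty)L}$, consistent with the decay observed in Ref.~\cite{cleri}. From here on the lengths are arbitrary broad ones. The scales are now an integer $R\sim\sqrt{L/\psi(L)}$ and $S=L/R\sim R\psi(L)$.

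For a lower bound, take an even $w\sim\sqrt\pi R$, and let $\ell$ be the least positive integer with $|(\ell,w/2)|\ge L$. Cover each row of the strip $0\le x_1\le\ell$, $|x_2|<w/2$ by one horizontal segment. By (\ref{row}) this costs at most $(\sqrt\pi+o(1))S$. Independently, $(\ell,w/2)$ is a trap with probability $c$. The function $\sinh[\kappa(x_1+1)]\cos(\pi x_2/w)$ is harmonic if $\cosh\kappa+\cos(\pi/w)=2$, which gives $\kappa\sim\pi/w$. By optional stopping, the walker reaches column $\ell$ inside the strip with probability at least
\[
\sinh\kappa/\sinh[\kappa(\ell+1)]=e^{-(\sqrt\pi+o(1))S}.
\]
It then moves straight to the trap with probability at least $4^{-w}=e^{-o(S)}$. So $\Pi(L)\ge e^{-(2\sqrt\pi+o(1))S}$.

The upper bound has to exclude every other geometry. Fix a small $\delta>0$, and let a \emph{box} have side $k=\lceil2\pi R/\delta\rceil$. Put $m=\eta L$, and let $n(B)$ count the long segments meeting a box $B$. Divide the lattice into cells $\Gamma$ of side $\lfloor\epsilon R\rfloor$. Call $\Gamma$ \emph{bad} if $\Gamma\setminus V$ has at least $\epsilon|\Gamma|$ sites, of which a fraction less than $c/2$ are traps. The constants $\epsilon$, $\eta$ and an integer $M$ will be fixed in this order.

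\emph{There is an $\epsilon>0$, independent of $\eta$, such that for large $R$ every box meeting no bad cell satisfies}
\begin{equation}\label{local}
R^2\lambda(O\cap B)\ge\frac{\pi^2}{(n(B)/R+\delta)^2}.
\end{equation}
Suppose not, and take counterexamples with $\epsilon\to0$ and $\epsilon R\to\infty$, translated to the origin. Along a subsequence, their rescaled ground states $\hat f$ converge to some $g$, and $n(B)/R\to w$, with $\|\nabla g\|^2\le\pi^2/(w+\delta)^2$. Here $w<\infty$, since $g$ has compact support and unit norm. Every cell meeting $B$ obeys $|\Gamma\setminus V|\le\epsilon|\Gamma|+(2/c)|\Gamma\setminus O|$. The cell averages of $|g|$ converge to $|g|$ in $L^1$, so
\[
\int_{\mathbb R^2\setminus\hat V}|g|\le\frac2c\int_{\mathbb R^2\setminus\hat O}|g|+o(1)\le\frac2c\|g-\hat f\|_1+o(1).
\]
The right side tends to zero, and hence so does the area of $\{g\ne0\}\setminus\hat V$. This means $\cC_0(\{g\ne0\})\le w$, which contradicts (\ref{plank}).

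Next divide the disc $|x|<L$ into $J$ rings of thickness $D=L/J\sim R\ln^2L$, with $J$ a multiple of $M$. Call a ring bad if some box meets both it and a bad cell. \emph{For small $\eta$ and large $L$, the probability of at least $\delta^2J$ bad rings is at most $e^{-4S}$.} On that event, taking every second bad ring produces $N=\lceil\delta^2J/2\rceil$ bad cells at mutual distances at least $D/2$. There are $L^{O(N)}=e^{o(S)}$ choices for these cells.

Fix one choice, condition on the long segments, and let $W$ be the part of the chosen cells outside $V$. A run of length $n$ meets $W$ in at most $\min(n,R)+2nR/D$ sites. Put $\theta=\vartheta(m)D/(4R)$. Since $m/R$ grows as a power of $L$, regular variation gives $\theta\le\vartheta(R)/2$ for large $L$. Hence $\theta$ is admissible in (\ref{short}). If all the chosen cells are bad, then $N_W<c|W|/2$ and
\[
\theta|W|\ge\theta N\epsilon\lfloor\epsilon R\rfloor^2\sim\tfrac1{16}\,\delta^2\epsilon^3\eta^{\gamma-1}S .
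\]
Taking $\eta$ small proves the claim.

Now group the rings into $M$ shells of thickness $L/M$, with $M\ge3/(\delta\eta)$. Let $w_i$ be the maximum of $n(B)/R$ over the boxes meeting shell $i$, and let $\bar w$ be the mean of the $w_i$. Choose one such box for each shell. A long segment of length $n$ meets a fraction at most $\min(1,n/L+3/M)$ of them. By regular variation and monotonicity of $\psi$, this fraction is at most $(1+\delta+o(1))\psi(n)/\psi(L)$, uniformly in $n\ge\eta L$. The mean of $n(B)/R$ over the chosen boxes is therefore at most $(1+2\delta)Y/S$. Using (\ref{long}) with $\beta=1-4\delta^2$, and summing over the $L^{O(M)}$ choices, gives
\begin{equation}\label{wbar}
\EE\,e^{(1-2\delta)S\bar w}\le e^{o(S)} .
\end{equation}

It remains to cross the rings in a fixed environment. Let $A$ be the occupied part of a ring in shell $i$ that is not bad, and put $R\kappa_i=\pi/(w_i+\delta)-\delta$. If $\kappa_i>0$, Eqs.~(\ref{ims}) and (\ref{local}) give $\lambda(A)\ge\kappa_i^2+\delta^2/(2R^2)$. Following Combes and Thomas \cite{ct}, conjugate $H_A$ by $\exp(\kappa_i\,\mathbf e\cdot x)$, with $\mathbf e$ a unit vector. This lowers its quadratic form by at most $2(\cosh\kappa_i-1)=\kappa_i^2+O(R^{-4})$. The Green function of the walk confined to $A$ thus obeys
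\[
4H_A^{-1}(x,y)\le16R^2\delta^{-2}e^{-\kappa_i|x-y|}.
\]

Decompose a crossing of the ring at its last visit to the innermost layer of unit thickness. After that visit the path stays in $A$ over a distance at least $D-2$. The expected time spent in the disc beforehand is at most $(L+1)^2$. So, from any entry point, the ring is crossed without trapping with probability at most $L^{O(1)}e^{-\kappa_iD}$. This bound is trivial if $\kappa_i\le0$.

By the strong Markov property the bounds for successive rings multiply, and the prefactors contribute $L^{O(J)}=e^{o(S)}$. Omitting fewer than $\delta^2J$ bad rings loses at most $\pi\delta S$ in the exponent. By convexity, the probability of crossing all the rings is then at most $\exp\{-S[\pi/(\bar w+\delta)-5\delta]\}$ for large $L$. Moreover,
\[
\frac\pi{\bar w+\delta}\ge2\sqrt{\pi(1-2\delta)}-(1-2\delta)(\bar w+\delta).
\]
Average with (\ref{wbar}), add the exceptional probability $e^{-4S}$, and let $\delta\to0$. Since $4>2\sqrt\pi$, the result matches the lower bound. Therefore, \emph{for all broad lengths,}
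\begin{equation}\label{dist}
-\ln\Pi(L)\sim2\sqrt{\pi L\,\psi(L)} .
\end{equation}
The right side is $2\sqrt{\pi b}\,L^{(1+\gamma)/2}$ for stretched-exponential lengths, and $2\sqrt{\pi\mu L\ln L}$ for a power law.

The field-weighted probability $\Pi_w(L)$ of Ref.~\cite{cleri} gives each path counted in $\Pi(L)$ the weight $L/Q\le1$. By the maximal Azuma--Hoeffding inequality, a free walk reaches distance $L$ within $n$ steps with probability at most $4e^{-L^2/(4n)}$. For $n=LR/16$ this equals $4e^{-4S}$, which is $o(\Pi(L)/R)$ by (\ref{dist}). All other paths have weight at most $16/R$. Hence, \emph{for all broad lengths,}
\begin{equation}\label{ratio}
\frac{\Pi_w(L)}{\Pi(L)}\le(16+o(1))\sqrt{\frac{\psi(L)}L}\ \longrightarrow\ 0 .
\end{equation}

Three conclusions follow. First, with exponential lengths the aspect ratio changes the amplitude of the survival law but not its exponent. Within the Poisson model, fitted values such as $\alpha=0.65$--$0.8$ can only describe a crossover, as is familiar for independent traps \cite{barkema}. Second, the tail of the length distribution does change the exponent, which takes every value from $1/3$ to $1/2$ and no other. The laws (\ref{weibull})--(\ref{power}) do not depend on the density of segments; their constant is explicit for $\gamma=0$, while for $\gamma>0$ I have not evaluated the variational formula (\ref{chi}) in closed form. Third, for broad lengths the traveled distance has a stretched-exponential distribution, whose rate is attained by a bundle of about $\sqrt{\pi L/\psi(L)}$ parallel segments. The exponential decay with distance and the plateau reported in Ref.~\cite{cleri} are both absent in such networks.

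\end{document}
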